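\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Resonant Diphoton Phenomenology Inverted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general parametrization of resonant diphoton production is inverted, for arbitrary spin and for any mixture of gluon, photon and quark initial states. Two resonances with spins $J>J'$ can have identical angular distributions if and only if $J'$ is the largest even integer below $J$, or $(J,J')=(3,0)$. All the degenerate configurations are given explicitly. Under a stated condition on the parton luminosities, the rapidity distribution removes all but three of them, which relate the spins $(2,0)$, $(3,2)$ and $(4,2)$.

We also drop the assumption of $2\to1$ production. The angular distribution determines the spin whenever the spin projections other than $0,\pm2$ account for less than one fifth of the signal. This fraction cannot be increased, and the separation from lower spins is bounded from below uniformly in $J$.
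\end{abstract}

\section{Introduction}

A narrow peak in the diphoton spectrum of a hadron collider carries little kinematical information. If no other object is measured, an event is specified by the rapidity $y$ of the pair and by the polar angle $\theta$ of the photons in its rest frame. The spin and the couplings of the resonance must then be read from the distribution of these two variables.

Panico, Vecchi and Wulzer~\cite{PVW} showed how to compute this distribution for any spin $J$ and for production from $gg$, $\gamma\gamma$ or $q\bar q$. It is a combination of five functions of $\theta$, weighted by helicity probabilities and parton luminosities. They concluded that the spin and the production mode can be established from $\theta$ and $y$, apart from some coincidences among the basis functions and among the luminosities. To prove such a statement one has to invert the parametrization. This is not immediate, because a combination of spin-$J$ functions can equal a combination of spin-$J'$ functions even when the individual functions all differ.

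The closest results we know of concern gluon fusion. Choi, M\"uhlleitner and Zerwas~\cite{CMZ} observed that in this channel the $\cos^{2J}\theta$ term cannot cancel. Faccioli, Louren\c{c}o, Seixas and W\"ohri~\cite{FLSW} found disjoint allowed regions for $J=0,2,3,4$, and warned that this relies on $2\to1$ kinematics. With quarks in the initial state the argument fails. An unpolarized resonance decays isotropically, and even a minimally coupled spin-2 state becomes hard to separate from a scalar~\cite{FPU}. Other observables have been studied for $J\le2$, including transverse momentum and azimuthal distributions~\cite{Boer} and the interference with the continuum~\cite{CRS}.

In this paper we solve the inverse problem on the whole parameter space of ref.~\cite{PVW}. As in that work, the resonance is narrow and its interference with the continuum is neglected. We establish the following results.
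\begin{itemize}
\item[(I)] Resonances with spins $J>J'$ can have the same $\cos\theta$ distribution if and only if $J'$ is the largest even integer below $J$, or $(J,J')=(3,0)$. We list all the configurations for which this happens.
\item[(II)] If the rapidity profiles of bosonic and quark production are independent, in the sense of section~\ref{sec:lhc}, exactly three spin degeneracies survive in the joint $(y,\cos\theta)$ distribution. They are shown in table~\ref{tab:three}.
\item[(III)] At fixed $J\ge3$, the $\cos\theta$ distribution determines the helicity probabilities up to one discrete exchange. For $J=2$ the same is true of the joint distribution, if the profiles of all the channels are linearly independent.
\item[(IV)] For arbitrary production mechanisms, the $\cos\theta$ distribution determines $J$ provided that the spin projections other than $0,\pm2$ have total probability below $1/5$. This threshold is sharp.
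\end{itemize}
Result (II) turns the conclusion of ref.~\cite{PVW} into a precise statement, with three exceptions that were not identified there. Result (IV) extends those of refs.~\cite{CMZ,FLSW} beyond $2\to1$ production.

Our tools are standard: helicity amplitudes~\cite{JW,Gao}, the method of moments~\cite{Chung}, and the polynomial character of Clebsch--Gordan coefficients~\cite{Koornwinder}. Combined, they turn the comparison of two spins into a problem about the zeros of quadratic polynomials.\footnote{The factorization of the moments in eq.~(\ref{mom}) is a standard consequence of the helicity formalism, and the positivity of the highest moment in gluon fusion is the observation of ref.~\cite{CMZ}. Exact ambiguities in unpolarized distributions go back at least to Minami's~\cite{Minami}, which concerns parity at fixed spin. To our knowledge the classification in (I)--(III) and the bound in (IV) are new.}

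Section~\ref{sec:frame} rewrites the parametrization in a form suited to inversion. Section~\ref{sec:deg} derives results (I)--(IV), and section~\ref{sec:concl} discusses their implications. The moments are computed in Appendix~\ref{app:mom}, and a bound for finite samples is given in Appendix~\ref{app:stat}.

\section{General framework}\label{sec:frame}

We consider a resonance of spin $J=0,2,3,\dots$, the value $J=1$ being forbidden by the Landau--Yang theorem. Let $p_m$ be the probability that its spin projection on the beam axis is $\pm m$. Let $b$ be the fraction of diphoton decays in which the photons have opposite helicities. The distribution of $c=\cos\theta$, normalized on $[0,1]$, is~\cite{PVW}
\begin{equation}\label{W}
W(c)=\sum_{m=0}^{2}p_m\left[(1-b)\,\cD^{(J)}_{m,0}+b\,\cD^{(J)}_{m,2}\right],\qquad
\cD^{(J)}_{m,S}=\frac{2J+1}{2}\left([d^J_{m,S}]^2+[d^J_{m,-S}]^2\right).
\end{equation}
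The probabilities ${\cal P}_{mS}$ of ref.~\cite{PVW} are ${\cal P}_{m0}=p_m(1-b)$ and ${\cal P}_{m2}=p_mb$.

Quark annihilation has $p_2=0$. Gluon and photon fusion have $p_1=0$, and photon fusion also has $p_2=b$. For odd $J$, Bose symmetry requires $b=1$, and it requires $p_2=1$ in the two bosonic channels. For $J=0$ we have $p_0=1$ and $b=0$.

The rates of the channels are free parameters. For $J\ge2$ their mixtures therefore realize every probability vector $p=(p_0,p_1,p_2)$, with any $b\in[0,1]$ for even $J$ and with $b=1$ for odd $J$. We call $(J,p,b)$ a \emph{configuration}, and we call two configurations \emph{degenerate} if they have the same $W$.

\subsection{Moments of the partonic cross section}

The function $W$ is an even polynomial of degree at most $2J$. It is specified by its Legendre moments,
\begin{equation}
W=\sum_{L\ {\rm even}}(2L+1)\,\mu_L\,P_L(c),\qquad \mu_L=\int_0^1 dc\,W P_L .
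\end{equation}
We use the notation
\begin{equation}
j=J(J+1),\qquad x_n=n(n+1),\qquad \ell_n(x)=1-\frac{x}{x_n},\qquad h_J(x)=\frac{x\,(4j-2-x)}{2j(j-2)} .
\end{equation}
As shown in Appendix~\ref{app:mom}, for even $L$ the moments factorize as
\begin{equation}\label{mom}
\mu_L=w^J_L\,F(x_L)\,G(x_L),
\end{equation}
where the production and decay polynomials are
\begin{equation}\label{FG}
F(x)=1-p_1\frac{x}{2j}-p_2\,h_J(x),\qquad G(x)=1-b\,h_J(x).
\end{equation}
For $J=0$ we set $F=G=1$. The weights $w^J_L=\langle J0\,L0|J0\rangle^2$ are positive for $L\le2J$ and vanish for $L>2J$. Those of consecutive spins obey, for every even $L$,
\begin{equation}\label{ladder}
\ell_{2J}(x_L)\,w^J_L=\ell_{2J-1}(x_L)\,w^{J-1}_L .
\end{equation}
The couplings thus enter only through two polynomials of degree at most two, and changing the spin by one unit multiplies the weights by a ratio of linear factors.

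\subsection{Zeros of the production and decay polynomials}\label{sec:zeros}

Take $J\ge2$. The solutions of $h_J(x)=1$ are
\begin{equation}
v_\pm(J)=2j-1\pm\sqrt{2j^2+1}.
\end{equation}
Both increase with $J$, and they satisfy $v_-<j-1$ and $v_+>3j-1$. Three properties of $G$ follow.
\begin{itemize}
\item[(a)] Either $G=1$, or $G$ is quadratic and its zeros add up to $4j-2$.
\item[(b)] For odd $J$ the zeros are $v_\pm(J)$. For even $J$, a real number $v$ is a zero for some allowed $b$ if and only if $v_-\le v\le v_+$, in which case $b=1/h_J(v)$.
\item[(c)] $G(x)\ge\kappa_J>0$ for $x\ge x_{2J}$, where
\begin{equation}
\kappa_J=1-h_J(x_{2J})=\frac{J(J-1)}{(J+1)(J+2)} .
\end{equation}
This holds because $h_J$ decreases in that range.
\end{itemize}

We also need the production polynomials that vanish at $x_{2J}$ or at $x_{2J+1}$. Matching the coefficients of $x$ and $x^2$ in eq.~(\ref{FG}), they are
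\begin{align}
F&=\ell_{2J}\left(1-\frac{\zeta x}{J^2-1}\right), & p&=\frac{\big(J(1-\zeta),\ J+1-2\zeta,\ (J+2)\zeta\big)}{2J+1},\label{down}\\
F&=\ell_{2J+1}\left(1-\frac{\eta x}{J(J+2)}\right), & p&=\frac{\big((J+1)(1-\eta),\ J+2\eta,\ (J-1)\eta\big)}{2J+1}.\label{up}
\end{align}
The probabilities are non-negative exactly for $0\le\zeta\le1$ and $0\le\eta\le1$, respectively.

\subsection{Hadronic distributions}\label{sec:lhc}

At a hadron collider the signal is
\begin{equation}\label{lhc}
\frac{d\sigma}{dy\,dc}=\sum_{in}\sigma_{in}\,\phi_{in}(y)\,W_{in}(c).
\end{equation}
The sum runs over $gg$, $\gamma\gamma$ and five quark flavors. The rates $\sigma_{in}\ge0$ include the branching ratio, and $\phi_{in}$ is the normalized rapidity profile fixed by the parton distributions.\footnote{The diphoton coupling always induces some photon fusion. Like ref.~\cite{PVW}, we treat its rate as a separate parameter and allow it to be neglected.} At each $y$ the angular distribution has the form~(\ref{W}), with $y$-dependent $p_m$ and a common $b$. Acceptance cuts create no further exact degeneracy, since polynomials that agree on an interval agree everywhere.

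The rapidity is useful only if it separates the channels. The condition needed for result (II) is the following.
\begin{itemize}
\item[(L)] In the observed rapidity range, no non-zero combination of $\phi_{gg}$ and $\phi_{\gamma\gamma}$ with non-negative coefficients is a linear combination of the quark profiles.
\end{itemize}
This is an assumption on the parton distributions, weaker than the linear independence of the seven profiles. We will see that it is also necessary for (II).

\section{Degenerate scenarios}\label{sec:deg}

Consider two configurations with $J>J'$. Primed symbols refer to the lower spin. Define
\begin{equation}
E=\prod_{k=J'+1}^{J}\ell_{2k},\qquad O=\prod_{k=J'+1}^{J}\ell_{2k-1}.
\end{equation}
Iterating eq.~(\ref{ladder}) gives $E(x_L)\,w^J_L=O(x_L)\,w^{J'}_L$.

The moments with $2J'<L\le2J$ vanish for the lower spin. They vanish for the higher spin exactly when $E$ divides $FG$. Equating the remaining moments, we find that the configurations are degenerate if and only if there is a polynomial $Q$ such that
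\begin{equation}\label{crit}
FG=E\,Q\quad\text{identically},\qquad F'G'=O\,Q\quad\text{at }x=x_0,x_2,\dots,x_{2J'} .
\end{equation}

By property (c), the zero at $x_{2J}$ belongs to $F$. The higher-spin member of a degenerate pair is therefore always of the form~(\ref{down}), and we specify it by $\zeta$ and $b$.

If moreover $J\ge4$, eq.~(\ref{down}) gives $F(6)>0$, while $G(6)=1-12b/j>0$. Since $x_2=6$, the higher-spin member then has
\begin{equation}\label{mu2}
\mu_2>0\qquad(J\ge4).
\end{equation}
We now go through the possible values of the lower spin.

\subsection{Scalar resonance}\label{sec:0}

A scalar has $\mu_L=0$ for all $L>0$, so eq.~(\ref{mu2}) leaves only $J=2,3$.

For $J=2$, the remaining condition is $F(6)G(6)=0$, that is $(1-2\zeta)(1-2b)=0$. The solution $\zeta=1/2$, with any $b$, is the unpolarized resonance. The solution $b=1/2$ is isotropic for every $\zeta$.

For $J=3$, we have
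\begin{equation}\label{G3}
G=(1-x/6)(1-x/40),
\end{equation}
so $\mu_2$ vanishes for all couplings. The condition $\mu_4=0$ requires $F(20)=0$, or $\zeta=2/5$. The unique isotropic spin-3 configuration is thus $p=(9,16,10)/35$.

\subsection{Spin-2 resonances}\label{sec:2}

For $J'=2$ we have $w^2_2=w^2_4=2/7$, and hence $W=1+\frac{10}{7}XP_2+\frac{18}{7}YP_4$ with
\begin{equation}\label{XY}
X=\left(p_0'+\tfrac12p_1'-p_2'\right)(1-2b'),\qquad
Y=\left(p_0'-\tfrac23p_1'+\tfrac16p_2'\right)\left(1-\tfrac56b'\right).
\end{equation}
Set $\tilde X=X/(1-2b')$ and $\tilde Y=Y/(1-5b'/6)$. For $b'=1/2$, $X$ must vanish and $\tilde X$ is free. The spin-2 configurations with given $(X,Y)$ are exactly those for which
\begin{equation}\label{inv2}
p'=\tfrac{1}{35}\left(7+10\tilde X+18\tilde Y,\ \ 14+10\tilde X-24\tilde Y,\ \ 14-20\tilde X+6\tilde Y\right)
\end{equation}
has non-negative entries. By eq.~(\ref{crit}), $X$ and $Y$ must equal the values of $OQ$ at $x=6$ and $x=20$.

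For $J=3$, we have $O=1-x/30$ and $Q=(1-\zeta x/8)\,G$. This gives
\begin{equation}\label{32}
X=0,\qquad Y=\tfrac{7}{36}(5\zeta-2).
\end{equation}
For every $\zeta$ these values are reproduced by $b'=1/2$ and $p'=(\zeta,1-\zeta,0)$.

For $J=4$, the product $FG$ must also vanish at $x_6=42$. Since $O=(1-x/56)(1-x/30)$, we have $X=\frac57Q(6)$ and $Y=\frac{3}{14}Q(20)$. There are two branches. If $F(42)=0$, then $\zeta=5/14$ and $Q=G$, with any $b$:
\begin{equation}\label{42a}
X=\frac{5-3b}{7},\qquad Y=\frac{18-29b}{84},\qquad p'\big|_{b'=0}=\frac{(36-21b,\ 32+8b,\ 2+13b)}{70}.
\end{equation}
If $G(42)=0$, then $b=10/21$ and $Q=(1-x/36)(1-\zeta x/15)$, with any $\zeta$:
\begin{equation}\label{42b}
X=\frac{25-10\zeta}{42},\qquad Y=\frac{6-8\zeta}{63},\qquad p'\big|_{b'=0}=\frac{(44-14\zeta,\ 53+2\zeta,\ 8+12\zeta)}{105}.
\end{equation}
The probabilities shown are positive, so every point of both branches has a spin-2 partner. The other partners are given by eq.~(\ref{inv2}).

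There is no solution with $J\ge5$.
\begin{itemize}
\item For $J=5$, $FG$ must vanish at $42$, $72$ and $110$. The zeros $59\pm\sqrt{1801}$ of $G$ are none of these, and $F$ has at most two zeros.
\item For $J=6$, $FG$ must also vanish at $156$. Two of the numbers $42,72,110$ must then be zeros of $G$, but no two of them add up to $4j-2=166$.
\item For $J\ge7$, $FG$ would need at least five zeros.
\end{itemize}

\subsection{Spin-3 resonances}

A spin-3 resonance has $\mu_2=0$ by eq.~(\ref{G3}). By eq.~(\ref{mu2}) it is never degenerate with a higher spin.

\subsection{Higher spins}\label{sec:high}

For $J'\ge4$, the second condition in eq.~(\ref{crit}) equates two polynomials of degree at most four at five or more points. It is therefore an identity. The zeros of $O$ lie above $x_{2J'}$, where $G'$ is positive, so $O$ divides $F'$. It follows that $J-J'\le2$ and that $F'$ has the form~(\ref{up}). Below we write $z=x/(J^2-1)$.

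\subsubsection{Spins differing by one unit}

Here $J'(J'+2)=J^2-1$, and eq.~(\ref{crit}) becomes
\begin{equation}
(1-\zeta z)\,G=(1-\eta z)\,G'.
\end{equation}
One of the spins is odd, so one of $G,G'$ is quadratic. The other cannot equal $1$, because its side of the equation would have degree at most one. Both are therefore quadratic, and by property (a) they are different. Hence $\zeta$ and $\eta$ are distinct and non-zero, and
\begin{equation}
G=(1-\eta z)(1-x/v),\qquad G'=(1-\zeta z)(1-x/v)
\end{equation}
for some real $v$.

Suppose that $J'$ is odd, so that the zeros of $G'$ are $v_\pm(J')$. Since $(J^2-1)/\zeta>j'>v_-(J')$, we must have $v=v_-(J')$. This is smaller than $v_-(J)$, so by property (b) it cannot be a zero of $G$. There is no solution.

Suppose that $J$ is odd. Then $v$ is one of $v_\pm(J)$, and $v\le v_+(J')<v_+(J)$ selects $v=v_-(J)$. Property (a) fixes the remaining zeros. Using $4(j-j')=8J$, we obtain
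\begin{equation}\label{odd}
\zeta=\frac{J^2-1}{v_+(J)-8J},\qquad \eta=\frac{J^2-1}{v_+(J)},\qquad b=1,\qquad b'=\frac{1}{h_{J-1}(v_-(J))}.
\end{equation}
These values are allowed. Indeed $v_+(J)-8J>3J^2-5J-1>J^2-1$ gives $0<\eta<\zeta<1$. The chain
\[
v_-(J')<v_-(J)<j-1<3j'-1<v_+(J')
\]
gives $0<b'<1$. Every odd spin $J\ge5$ thus has exactly one configuration that is degenerate with spin $J-1$.

\subsubsection{Spins differing by two units}

Now $J\ge6$ and $O$ is quadratic. Therefore $F'=O$, which means $\eta=(J-2)/(4J-2)$, and $Q=G'$. Eq.~(\ref{crit}) becomes
\begin{equation}
(1-\zeta z)\,G=\ell_{2J-2}\,G'.
\end{equation}

If $G(x_{2J-2})\neq0$, then $1-\zeta z=\ell_{2J-2}$ and $G=G'$. By property (a) this requires $b=b'=0$, so $J$ is even. We find $\zeta=(J+1)/(4J-2)$, and explicitly
\begin{equation}\label{even}
\begin{aligned}
p&=\frac{\big(3J(J-1),\ 4(J^2-1),\ (J+1)(J+2)\big)}{2(2J-1)(2J+1)},\\
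p'&=\frac{\big(3J(J-1),\ 4J(J-2),\ (J-2)(J-3)\big)}{2(2J-1)(2J-3)} .
\end{aligned}
\end{equation}
This solution exists for every even $J\ge6$.

If $G(x_{2J-2})=0$, the other zero of $G$ is $v=4j-2-x_{2J-2}=10J-4$, and $G'=(1-\zeta z)(1-x/v)$. Property (a) requires the second zero of $G'$ to be $4j'-2-v=2(2J-1)(J-5)$. Hence
\begin{equation}\label{spor}
\zeta=\frac{J^2-1}{2(2J-1)(J-5)},\quad
b=\frac{J(J+1)(J+2)}{2(2J-1)(5J-2)},\quad
b'=\frac{J(J-1)(J-2)(J-3)}{2(2J-1)(J-5)(5J-2)} .
\end{equation}
The condition $\zeta\le1$ reads $3J^2-22J+11\ge0$, or $J\ge7$. On the other hand
\[
1-b=-\frac{(J-1)(J^2-16J+4)}{2(2J-1)(5J-2)} ,
\]
so $b\le1$ requires $J\le15$. Since $b$ never equals $1$, $J$ must be even. This leaves the four solutions in table~\ref{tab:spor}, all of which have $b'<1$.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|cc}
$(J,J')$ & $\zeta$ & $b$ & $\eta$ & $b'$\\ \hline
$(8,6)$ & $7/10$ & $12/19$ & $1/5$ & $28/57$\\
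$(10,8)$ & $99/190$ & $55/76$ & $4/19$ & $21/38$\\
$(12,10)$ & $143/322$ & $546/667$ & $5/23$ & $2970/4669$\\
$(14,12)$ & $65/162$ & $140/153$ & $2/9$ & $1001/1377$
\end{tabular}
\caption{The degeneracies with $J'\ge4$ that lie outside the two infinite families (\ref{odd}) and (\ref{even}). The probabilities $p$ and $p'$ follow from eqs.~(\ref{down}) and (\ref{up}).}\label{tab:spor}
\end{table}

All values of $J'$ have now been covered. The spin pairs that occur are $(J,J-2)$ for even $J\ge2$, $(J,J-1)$ for odd $J\ge3$, and $(3,0)$. This proves result (I).

\subsection{Including the rapidity}\label{sec:rap}

Assume condition (L), and let two hypotheses with $J>J'$ give the same distribution~(\ref{lhc}). The moment $L=2J$ must vanish at every rapidity:
\begin{equation}
\sum_{in}\sigma_{in}\,\phi_{in}(y)\,F_{in}(x_{2J})=0 .
\end{equation}
In the bosonic channels $F_{in}(x_{2J})=p_0+\kappa_Jp_2>0$. Condition (L) then forces $\sigma_{gg}=\sigma_{\gamma\gamma}=0$ for the higher spin. Consequently $d\sigma/dy$ is a combination of quark profiles, and (L) forbids a bosonic component for the lower spin too. At every rapidity we thus need a degenerate pair with $p_2=p_2'=0$, and in particular with $\zeta=0$.

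All the solutions of section~\ref{sec:high} have $\zeta>0$. So do the isotropic spin-3 state, the unpolarized spin-2 state and the branch~(\ref{42a}). We are left with the $\zeta=0$ points of three families: the isotropic spin-2 states with $b=1/2$, eq.~(\ref{32}), and eq.~(\ref{42b}).

It remains to find the spin-2 partners with $p_2'=0$. Put $t=2-p_1'$ and $s=1-2b'$. Eq.~(\ref{XY}) becomes
\begin{equation}\label{ts}
ts=2X,\qquad 35\,(t-s)=36Y-50X+49 .
\end{equation}
Since $t+s\ge0$ in the allowed range, there is at most one solution. For eq.~(\ref{32}) it is $t=1$, $s=0$. For eq.~(\ref{42b}) we have $ts=25/21$ and $t-s=68/105$, so that $t+s=2\sqrt{14281}/105$. The three resulting pairs are shown in table~\ref{tab:three}.

Conversely, assign the probabilities in the table to each quark flavor, and give the two resonances the same rates. Their distributions~(\ref{lhc}) then coincide at every rapidity and collider energy. This proves result (II).

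\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc|ccc|c}
$J$ & $p_1$ & $b$ & $J'$ & $p_1'$ & $b'$ & $W(c)$\\ \hline
$2$ & $\frac35$ & $\frac12$ & $0$ & $0$ & $0$ & $1$\\
$3$ & $\frac47$ & $1$ & $2$ & $1$ & $\frac12$ & $\frac58(1-c^2)(1+7c^2)$\\
$4$ & $\frac59$ & $\frac{10}{21}$ & $2$ & $\frac{176-\sqrt{14281}}{105}$ & $\frac{139-\sqrt{14281}}{210}$ & $\frac{1}{42}(28+15c^2+45c^4)$
\end{tabular}
\caption{The spin degeneracies of the joint $(y,\cos\theta)$ distribution under condition (L). Both resonances are produced by quarks, so $p_2=p_2'=0$.}\label{tab:three}
\end{table}

The first two rows can be checked directly on the functions tabulated in ref.~\cite{PVW}:
\begin{equation}
\tfrac15\big(\cD^{(2)}_{0,0}+\cD^{(2)}_{0,2}\big)+\tfrac{3}{10}\big(\cD^{(2)}_{1,0}+\cD^{(2)}_{1,2}\big)=1,\qquad
\tfrac37\cD^{(3)}_{0,2}+\tfrac47\cD^{(3)}_{1,2}=\tfrac12\big(\cD^{(2)}_{1,0}+\cD^{(2)}_{1,2}\big).
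\end{equation}
The right-hand side of the second identity is the midpoint of the spin-2 quark benchmark of that paper.

Condition (L) cannot be dropped. Suppose that $\sigma_{gg}\phi_{gg}+\sigma_{\gamma\gamma}\phi_{\gamma\gamma}=\sum_qa_q\phi_q$, with non-negative rates that are not both zero. Take $J=2$ and $b=1/2$, so that $\mu_2=0$. In the bosonic channels choose $p_2=1/2$, which gives $F(20)=7/12$. For flavors with $a_q>0$ choose $p_1=1$ and $\sigma_q=7a_q/8$. For the others choose $p_0=1$ and $\sigma_q=7|a_q|/12$. Then $\mu_4$ also vanishes at every $y$. This signal has a bosonic component, yet it is identical to that of a scalar.

\subsection{Couplings at fixed spin}

We next compare two configurations with the same spin. For $J\ge4$, equality of the moments implies $FG=F'G'$ identically. If $b=b'$, then $F=F'$ and the configurations coincide. If $b\ne b'$, say $b'>b$, then $G$ and $G'$ have no common zero, because at such a point $h_J$ would vanish and $G$ would equal $1$. The quadratic $G'$ therefore divides $F$, so $F=G'$ and $F'=G$. The only ambiguity is thus the exchange
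\begin{equation}\label{swap}
p_2\leftrightarrow b,\qquad\text{with } p_1=0 .
\end{equation}
For $J=3$ there is none, since $b=b'=1$ and $G$ is non-zero at the three points $x=0,20,42$.

For $J=2$, three parameters are constrained by two moments, and all the solutions are given by eq.~(\ref{inv2}). If the seven profiles are linearly independent, however, eq.~(\ref{lhc}) determines each $\sigma_{in}W_{in}$ separately. A quark channel then has a unique solution, by eq.~(\ref{ts}). In a bosonic channel,
\[
FG=1-(p_2+b)\,h_2+p_2b\,h_2^2,\qquad h_2(6)=2,\quad h_2(20)=5/6 ,
\]
so the two moments fix $p_2+b$ and $p_2b$. Again only the exchange~(\ref{swap}) remains. This proves result (III).

With linearly independent profiles, the exchange survives only for pure gluon fusion at even $J$. Any quark component, where $p_2=0$, or photon component, where $p_2=b$, fixes $b$ and removes it.

\subsection{Generic production mechanisms}\label{sec:gen}

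Finally we allow the resonance to be produced in any way, for instance together with hard jets. Choose an axis in its rest frame that depends only on the production kinematics, and integrate over the photon azimuth around it. The off-diagonal entries of the spin density matrix drop out. Eq.~(\ref{W}) still holds, with $m$ now running up to $J$. We define
\begin{equation}
\epsilon=1-p_0-p_2 ,
\end{equation}
which vanishes for $gg$ and $\gamma\gamma$ fusion at leading order.

By Appendix~\ref{app:mom}, eq.~(\ref{mom}) remains valid, with
\begin{equation}\label{top}
F(x_{2J})=\sum_{m=0}^J(-1)^m\,p_m\binom{2J}{J+m}\Big/\binom{2J}{J}.
\end{equation}
For $J\ge2$ the coefficients of $p_0$ and $p_2$ are $1$ and $\kappa_J$. Every other coefficient is at least $-J/(J+1)$. Therefore
\begin{equation}\label{Fbound}
F(x_{2J})\ge(1-\epsilon)\,\kappa_J-\epsilon\,\frac{J}{J+1}=\kappa_J\left(1-\frac{2J+1}{J-1}\,\epsilon\right).
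\end{equation}

To turn this into a bound on an observable, consider the averages
\begin{equation}
\Sigma_n=\big\langle\sin(2n+1)\theta\big\rangle=\int_0^{\pi/2}d\theta\;W\sin\theta\,\sin(2n+1)\theta .
\end{equation}
The function $W\sin\theta$ is a combination of $\sin(2k+1)\theta$ with $k\le J$. These functions are orthogonal on $[0,\pi/2]$, with squared norm $\pi/4$. Hence $\Sigma_n=0$ for $n>J$, while $\Sigma_J$ is $\pi/4^{J+1}$ times the coefficient of $c^{2J}$ in $W$.

That coefficient is proportional to $\mu_{2J}$. Its normalization is fixed by the case $F=G=1$, in which $W=(2J+1)P_J^2$. We obtain
\begin{equation}
\Sigma_J=N_J\,F(x_{2J})\,G(x_{2J}),\qquad N_J=\frac{\pi}{4}\,(2J+1)\left[\frac{1}{4^J}\binom{2J}{J}\right]^2 .
\end{equation}
Since $N_J/N_{J-1}=1-1/(4J^2)$, the sequence $N_J$ decreases. Its limit is $1/2$ by Wallis' product. With property (c) and eq.~(\ref{Fbound}), we conclude that for $J\ge2$ and $\epsilon<(J-1)/(2J+1)$
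\begin{equation}\label{gap}
\Sigma_J\ \ge\ \frac{\kappa_J^2}{2}\left(1-\frac{2J+1}{J-1}\,\epsilon\right)>0 .
\end{equation}
Every resonance of lower spin has $\Sigma_J=0$, however it is produced.

In particular, for $\epsilon<1/5$ the spin is the largest $n$ with $\Sigma_n\neq0$. The gap satisfies $\Sigma_J\ge(1-5\epsilon)/72$ for all spins, including $J=0$, where $\Sigma_0=\pi/4$. The threshold cannot be raised: the spin-2 configuration $p=(0,\frac15,\frac45)$, $b=\frac12$ has $\epsilon=1/5$ and is isotropic, by section~\ref{sec:0}. This proves result (IV).

\section{Conclusions and outlook}\label{sec:concl}

We have determined when the inclusive diphoton distributions fix the spin and the helicity probabilities of a narrow resonance, for all spins and all the partonic channels of ref.~\cite{PVW}.

Every spin $J\ge2$ has configurations whose angular distribution is exactly that of a lower spin. Above the lowest spins these form two infinite families and four isolated cases. They require special values of the couplings, but a model-independent analysis cannot discard them. For example, an isotropic signal is compatible with $J=0$, $2$ or $3$, and with no other spin.

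Under condition (L), the rapidity distribution reduces the list to the three entries of table~\ref{tab:three}. In each of them the higher spin is produced by quarks with $p_0=J/(2J+1)$, which requires a chirality-flipping coupling. The joint distribution therefore determines the spin if such couplings are absent, if there is any bosonic production, or if the true spin is at least five. In practice the gluon and sea-quark profiles are close to each other~\cite{PVW}. For mixtures of these channels the longer list of result (I) is the prudent one to use.

When bosonic fusion dominates, eq.~(\ref{gap}) identifies the spin without using the rapidity, and tolerates an arbitrarily polarized contamination of up to $20\%$. The bound grows with $J$ and tends to $(1-2\epsilon)/2$, so high spins are not harder to recognize, given full angular coverage.

We have not included backgrounds or detector effects. Nor have we studied whether the interference with the continuum~\cite{CRS}, or observables at non-zero transverse momentum~\cite{Boer}, can lift the three residual degeneracies. Table~\ref{tab:three} provides the benchmarks on which that question can be decided.

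\appendix

\section{Legendre moments}\label{app:mom}

Let $t_L(m)=\langle Jm\,L0|Jm\rangle$. The Clebsch--Gordan series for a product of two rotation matrices~\cite{Edmonds} gives
\begin{equation}
(2J+1)\,[d^J_{m,S}(\theta)]^2=\sum_{L=0}^{2J}(2L+1)\,t_L(m)\,t_L(S)\,P_L(\cos\theta).
\end{equation}
Since $t_L(-S)=(-1)^Lt_L(S)$, the odd values of $L$ cancel in $\cD^{(J)}_{m,S}$. For even $L$, the $L$-th moment of $\cD^{(J)}_{m,S}$ is $t_L(m)\,t_L(S)$. With $w^J_L=t_L(0)^2$ and $r_m=t_L(m)/t_L(0)$ we thus have
\begin{equation}\label{momgen}
\mu_L=w^J_L\,\Big(\sum_mp_m\,r_m\Big)\big(1-b+b\,r_2\big).
\end{equation}

By the Wigner--Eckart theorem, the $t_L(m)$ are the diagonal entries of the zeroth component $T$ of a rank-$L$ tensor operator. This satisfies $\sum_a[J_a,[J_a,T]]=x_LT$. The diagonal entries of that equation read
\begin{equation}\label{rec}
(j-m^2-m)(r_m-r_{m+1})+(j-m^2+m)(r_m-r_{m-1})=x_L\,r_m ,
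\end{equation}
with $r_0=1$ and $r_{-m}=r_m$. Setting $m=0$ and then $m=1$ gives
\begin{equation}
r_1=1-\frac{x_L}{2j},\qquad r_2=r_1-\frac{x_L\,(r_1+\frac12)}{j-2}=1-h_J(x_L).
\end{equation}
Inserted in eq.~(\ref{momgen}), these prove eqs.~(\ref{mom}) and (\ref{FG}).

For $L=2J$, eq.~(\ref{rec}) is solved by $r_{m\pm1}/r_m=-(J\mp m)/(J\pm m+1)$. Indeed its left-hand side then equals $(2J+1)[(J-m)+(J+m)]\,r_m=x_{2J}\,r_m$. This proves eq.~(\ref{top}).

Finally, the closed form of the $3j$ symbol with vanishing projections~\cite{Edmonds} gives, for $L=2l\le2J$,
\begin{equation}
w^J_L=(2J+1)\,\frac{(2J-L)!\,(L!)^2}{(2J+L+1)!}\left[\frac{(J+l)!}{(J-l)!\,(l!)^2}\right]^2>0 .
\end{equation}
For $L\le2J-2$ it follows that
\begin{equation}
\frac{w^J_L}{w^{J-1}_L}=\frac{2J+1}{2J-1}\,\frac{(2J-L-1)(2J+L)}{(2J-L)(2J+L+1)}=\frac{\ell_{2J-1}(x_L)}{\ell_{2J}(x_L)} ,
\end{equation}
where we used $x_n-x_L=(n-L)(n+L+1)$. For $L\ge2J$ both sides of eq.~(\ref{ladder}) vanish, which completes its proof.

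\section{Finite samples}\label{app:stat}

Consider $N$ independent signal events, with full angular acceptance and no background. Assume $J\le J_{\max}$ and $\epsilon\le\epsilon_0<1/5$. Define $\delta_n=\kappa_n^2(1-5\epsilon_0)/2$ for $n\ge2$, and $\delta_0=\delta_2$. These numbers are non-decreasing in $n$.

Let $\hat\Sigma_n$ be the sample mean of $\sin(2n+1)\theta$. Estimate the spin by the largest $n\in\{2,\dots,J_{\max}\}$ with $\hat\Sigma_n>\delta_n/2$, or by zero if there is none.

By section~\ref{sec:gen}, $\Sigma_J\ge\delta_J$ and $\Sigma_n=0$ for $n>J$. A wrong estimate therefore requires one of at most $J_{\max}$ sample means to deviate from its expectation by at least $\delta_J/2$, in a given direction. For variables in $[-1,1]$, Hoeffding's inequality~\cite{Hoeffding} bounds the probability of a one-sided deviation $u$ by $e^{-Nu^2/2}$. The probability of assigning the wrong spin is thus at most
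\begin{equation}
J_{\max}\,\exp\left(-N\delta_J^2/8\right).
\end{equation}
The constant is not optimized. The bound shows that a sample size growing only as $\log J_{\max}$ is sufficient, for all the couplings and production mechanisms in this class.

\end{document}
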